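\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ch}{\mathsf{c}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Vacuum in the relativistic Euler equations]{Development of vacuum in the relativistic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Relativistic Euler equations, vacuum formation, density lower bound, large data, self-similar solutions}
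\subjclass[2020]{35Q31, 35Q75, 35A09, 35B44, 35C06.}

\begin{abstract}
Can a classical solution of the relativistic Euler equations with positive mass--energy density reach vacuum in finite time? In one space dimension it cannot, and the large data theory of singularity formation rests on this fact. We answer the question for spherically symmetric flows in (3+1)-dimensional Minkowski spacetime with the pressure law $P=K\rho$, $0<K<1$. Vacuum can form if and only if $K>2\sqrt3-3$. At or below this threshold, which covers the radiation fluid, every $C^1$ solution obeys a time-dependent lower bound on the density, whatever the size of its data. Above it, we construct data, constant outside a ball, whose density vanishes at the center at the first singular time. For $K>1/2$ these data are $C^\infty$. The singularity is neither a shock nor an implosion: the density and the Lorentz factor stay bounded, and the solution is regular except at one spacetime point.
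\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A perfect fluid in (3+1)-dimensional Minkowski spacetime, with the speed of light normalized to one, is governed by the relativistic Euler equations
\begin{equation}\label{RE}
\begin{cases}
\displaystyle \partial_t\Big(\frac{\rho+P|\bu|^2}{1-|\bu|^2}\Big)+\Div\Big(\frac{(\rho+P)\bu}{1-|\bu|^2}\Big)=0,\\[4mm]
\displaystyle \partial_t\Big(\frac{(\rho+P)\bu}{1-|\bu|^2}\Big)+\Div\Big(\frac{(\rho+P)\bu\otimes\bu}{1-|\bu|^2}\Big)+\nabla P=0.
\end{cases}
\end{equation}
Here $x\in\R^3$ is the position, $t$ the time, $\rho$ the mass--energy density, $\bu$ the velocity and $P$ the pressure. We take
\begin{equation}\label{EOS}
P=K\rho,\qquad 0<K<1,
\end{equation}
so that the sound speed is $\sqrt K$. This is the law of an ultra-relativistic gas, and $K=1/3$ describes radiation.

A classical solution can end because its gradient blows up, or because its values leave the physical region $0<\rho<\infty$, $|\bu|<1$. For flows in one space dimension the second possibility has been studied closely, since Lax's characteristic method \cite{Lax} for the first one needs a lower bound on the density. What has been found there is that
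\begin{equation}\label{principle}
\textit{a classical solution with positive density cannot reach vacuum in finite time.}
\end{equation}
For the classical Euler equations, quantitative forms of \eqref{principle} are due to Lin \cite{Lin}, Chen--Pan--Zhu \cite{CPZ} and Chen \cite{Chen}. For the relativistic equations with polytropic pressure they are due to Athanasiou--Zhu \cite{AZ} and Athanasiou--Bayles-Rea--Zhu \cite{ABZ}. These authors deduce that an isentropic flow breaks down exactly when its data contain compression. Under \eqref{EOS}, the one-dimensional density even stays between two positive constants, because the Riemann invariants control $\ln\rho$; see Smoller--Temple \cite{ST}.

In three space dimensions, waves can focus and this control is lost. Breakdown for the classical equations was proved by Sideris \cite{Sideris}, and recently for all small, compactly supported, irrotational perturbations by Klainerman--Wang--Yang--Yu \cite{KWYY}. Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} showed that smooth data can implode, that is, the density can become infinite; see also \cite{BCG,CSV}. Lower bounds on the density are known for supersonic expanding radial waves, which stay away from the center \cite{CCW,CEHS}. The work closest to our second theorem is that of Jenssen--Johnson \cite{JJ}. For the classical equations with large adiabatic exponent, they found bounded continuous self-similar flows whose density vanishes at the center at the time of collapse. To our knowledge, those flows are not known to be smooth across the sonic surface.

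For \eqref{RE} itself, blow-up by averaging arguments was obtained by Guo--Tahvildar-Zadeh \cite{GT} and Pan--Smoller \cite{PS}, and shock formation was described by Christodoulou \cite{Chr}. Shao--Wei--Zhang \cite{SWZ} constructed smooth self-similar implosions for \eqref{EOS}. Global flows with a vacuum boundary present from the start appear in Disconzi--Hu--Luo \cite{DHL}. We know of no earlier proof or disproof of \eqref{principle} for \eqref{RE}--\eqref{EOS}, even in spherical symmetry.

We decide \eqref{principle} for spherically symmetric flows. The answer changes at
\[
K_*:=2\sqrt3-3=0.4641\ldots,
\]
the positive root of $\Delta:=K^2+6K-3$.

\smallskip
\paragraph{{\rm (i)}. \em A lower bound on the density for $K\le K_*$.}
We prove \eqref{principle} for data of any size, in the whole space including the center. In the tradition of \cite{Lax,CPZ,ABZ}, we start from a Riccati equation along characteristics. Its coefficients depend on the velocity, over which we have no control. The key step is a change of unknown after which the Riccati equation, the radius and the Riemann variable are all driven by the same two exponentials of the rapidity. This yields two monotone quantities, and $\Delta\le0$ is exactly the condition under which they bound the density.

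\smallskip
\paragraph{{\rm (ii)}. \em Development of vacuum for $K>K_*$.}
We disprove \eqref{principle} by constructing self-similar solutions and localizing them. For $K>1/2$ the profiles are real analytic, so vacuum forms from $C^\infty$ data. The profile equation is that of \cite{SWZ} with the opposite sign of the similarity exponent. The idea of finding a smooth profile by shooting up to a resonance at the sonic point comes from \cite{MRRS,BCG}. In suitable variables the argument needs only one linear barrier and one polynomial identity, and no computer assistance.

\smallskip
Section 2 fixes notation and states the results. Section 3 proves the lower bound, and Section 4 constructs the solutions that develop vacuum. Appendix A contains a lemma on singular ODEs, and Appendix B the explicit algebra.

\section{Main results}

\subsection{Flows that cannot reach vacuum}

\begin{definition}
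Let $0<T\le\infty$. A $C^1$ solution on $[0,T)$ is a pair $(\rho,\bu)\in C^1([0,T)\times\R^3)$ with $\rho>0$ and $|\bu|<1$ that satisfies \eqref{RE}--\eqref{EOS} pointwise. It is spherically symmetric if $\rho=\rho(t,r)$ and $\bu=u(t,r)x/r$, where $r=|x|$.
\end{definition}

\subsubsection{Basic setup}
Put
\[
\sigma=\sqrt K=\tanh\theta_*,\qquad \theta=\artanh u,\qquad \chi=\frac{\sigma}{1+K}\ln\rho .
\]
For a spherically symmetric $C^1$ solution, $\chi$ and $\theta$ are $C^1$ up to $r=0$, and $\theta(t,0)=0$. Projecting \eqref{RE} along and across the four-velocity gives the equivalent system
\begin{equation}\label{radial}
\begin{cases}
\displaystyle(\partial_t+u\partial_r)\chi+\sigma(u\partial_t+\partial_r)\theta+\frac{2\sigma u}{r}=0,\\[2mm]
(\partial_t+u\partial_r)\theta+\sigma(u\partial_t+\partial_r)\chi=0.
\end{cases}
\end{equation}
Introduce the Riemann variables and the characteristic derivatives
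\[
w_\pm=\chi\pm\theta,\qquad \theta_\pm=\theta\pm\theta_*,\qquad \partial_\pm=\partial_t+\tanh\theta_\pm\,\partial_r .
\]
The sum and the difference of the equations \eqref{radial} read
\begin{equation}\label{char}
\partial_\pm w_\pm=-\frac{2\sigma u}{r(1\pm\sigma u)}=-\frac{2\sinh\theta_*\,\sinh\theta}{r\cosh\theta_\pm}.
\end{equation}
We call the integral curves of $\partial_-$ incoming and those of $\partial_+$ outgoing, although either kind may move in either direction away from the center.

\subsubsection{Main result}

\begin{assumption}\label{data}
The data satisfy $\|(\chi,\theta)(0,\cdot)\|_{C^1([0,\infty))}\le M_0$ for some constant $M_0$.
\end{assumption}

\begin{theorem}\label{thm1}
Let $0<K\le K_*$. There is a constant $C$, depending only on $K$ and $M_0$, such that every spherically symmetric $C^1$ solution on $[0,T)$ satisfying Assumption \ref{data} obeys
\[
\rho(t,r)\ge\varrho(t)\Big(\frac{1+|u(t,r)|}{1-|u(t,r)|}\Big)^{\frac{1+K}{2\sqrt K}}\qquad\text{for }0\le t<T,\ r\ge0,
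\]
where $\varrho(t)=(2+t)^{-C}$ if $K<K_*$, and $\varrho(t)=\exp(-(2+t)^C)$ if $K=K_*$.
\end{theorem}

\begin{remark}
First, the bound is uniform up to the time of breakdown, and it uses no information on the derivatives of the solution after $t=0$. Second, it shows that for $K\le K_*$ the fluid can approach the speed of light in finite time only where its density tends to infinity.
\end{remark}

\subsection{Flows that develop vacuum}

\begin{theorem}\label{thm2}
Let $K_*<K<1$. There exist $T,\mu,C>0$ and a spherically symmetric $C^1$ solution on $[0,T)$ with the following properties.
\begin{enumerate}
\item The initial density is positive everywhere, and $(\rho,\bu)(0,x)=(1,0)$ for $|x|\ge5$.
\item The solution extends as a $C^1$ function to $([0,T]\times\R^3)\setminus\{(T,0)\}$, with $\rho>0$, $\sup\rho<\infty$ and $\sup|\bu|<1$ on this set.
\item For $0\le t\le T$ and $|x|\le1$,
\[
C^{-1}(T-t+|x|)^\mu\le\rho(t,x)\le C\,(T-t+|x|)^\mu .
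\]
\end{enumerate}
If $1/2<K<1$, the data can be chosen $C^\infty$, and the solution is then $C^\infty$ on $([0,T]\times\R^3)\setminus\{(T,0)\}$.
\end{theorem}

The two theorems combine into a necessary and sufficient condition.

\begin{corollary}
Let $0<K<1$. There is a spherically symmetric $C^1$ solution on a bounded interval $[0,T)$, satisfying Assumption \ref{data} and with $\inf_{[0,T)\times\R^3}\rho=0$, if and only if $K>2\sqrt3-3$.
\end{corollary}

\begin{remark}
First, in the limiting case $K=1$, irrotational flows solve the linear wave equation, and the singularity can be seen explicitly:
\[
\rho=9t^4+2t^2r^2+r^4,\qquad u=\frac{-2tr}{3t^2+r^2},\qquad t<0 .
\]
Second, we do not determine whether $C^\infty$ data can produce vacuum in the range $K_*<K\le1/2$. Nor do we prove stability of the solutions in Theorem \ref{thm2}, or a lower bound without symmetry.
\end{remark}

\section{Lower bound on the mass--energy density}

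In this section $(\rho,u)$ is a solution as in Theorem \ref{thm1}, and $C$ denotes constants depending only on $K$ and $M_0$.

\subsection{Preliminaries}
Set
\[
\sh=\sinh\theta_*,\quad \ch=\cosh\theta_*,\quad \beta=\coth2\theta_*=\frac{1+K}{2\sigma}>1,\quad \eta=\frac1{2\sh\ch}=\frac{1-K}{2\sigma}>0 .
\]
The addition formulas give
\begin{gather}
\sinh\theta=\ch\sinh\theta_-+\sh\cosh\theta_-,\qquad \cosh\theta_+-\cosh\theta_-=2\sh\sinh\theta,\label{id1}\\
\cosh\theta_+\cosh\theta_-=\ch^2+\sinh^2\theta,\label{id2}\\
\frac{\cosh\theta_+}{2\sh\ch\cosh\theta_-}=\beta+\tanh\theta_-,\qquad \sigma\cosh\theta_+-\sinh\theta_-=2\sh(\cosh\theta-\eta\sinh\theta).\label{id3}
\end{gather}

At the center the incoming speed is $-\sigma<0$. Hence an incoming characteristic, traced backward from a point with $r>0$, stays in $\{r>0\}$ and reaches $t=0$ at some $r_0>0$. Along it we use the parameter $\tau$ defined by
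\[
d\tau=\frac{\sh\,dt}{r\cosh\theta_-},
\]
and a dot means $d/d\tau$. We measure compression by
\begin{equation}\label{Rdef}
R:=e^{-\beta\theta}\,\frac{r\,\partial_rw_-+2\sh\ch}{2\sh\cosh\theta_-}.
\end{equation}

\begin{lemma}\label{riccati}
Along an incoming characteristic in $\{r>0\}$, the function $R$ is $C^1$, and
\begin{gather}
\dot w_-=-2\sinh\theta,\qquad \frac{\dot r}{r}=\frac{\sinh\theta}{\sigma}-\cosh\theta,\label{wr}\\
\dot R=e^{\beta\theta}R^2-2(\cosh\theta-\eta\sinh\theta)R+e^{-\beta\theta}.\label{Ric}
\end{gather}
\end{lemma}

\begin{proof}
The equations \eqref{wr} restate \eqref{char} and $dr/dt=\tanh\theta_-$.

For \eqref{Ric}, regard all quantities as functions of $(t,r_0)$. Write $\delta=\partial/\partial r_0$, and let a prime denote $\partial/\partial t$. Since $\theta$ is $C^1$, we may differentiate the integrated forms of $r'=\tanh\theta_-$ and of \eqref{char} with respect to $r_0$. This gives $\delta r>0$ and
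\[
(\delta r)'=\frac{\delta\theta}{\cosh^2\theta_-},\qquad
(\delta w_-)'=-\frac{2\sh\ch}{r}(\delta r)'+\frac{2\sh\sinh\theta}{r^2\cosh\theta_-}\,\delta r .
\]
By \eqref{id1}, the quantity $Q:=\delta w_-+2\sh\ch\,\delta r/r$ therefore satisfies
\begin{equation}\label{Qeq}
Q'=2\sh^2\,\delta r/r^2 .
\end{equation}

Next, $(\tanh\theta_+-\tanh\theta_-)\partial_rw_+=\partial_+w_+-\partial_-w_--2\theta'$. With \eqref{char} and \eqref{id1}, this becomes
\[
\partial_rw_+=\frac{2\sigma\sinh^2\theta}{r}-\frac{\cosh\theta_+\cosh\theta_-}{\sh\ch}\,\theta' .
\]
Insert this into $2\delta\theta=\partial_rw_+\,\delta r-\delta w_-$ and use \eqref{id2}:
\[
\delta\theta=\cosh\theta_+\cosh\theta_-\Big(\frac\sigma r-\frac{\theta'}{2\sh\ch}\Big)\delta r-\frac Q2 .
\]
Put $j:=e^{\beta\theta}\cosh\theta_-\,\delta r/r>0$, so that $R=Q/(2\sh j)$. By \eqref{id3}, the terms containing $\theta'$ cancel in $j'/j$, and what remains is
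\[
\dot j/j=2(\cosh\theta-\eta\sinh\theta)-e^{\beta\theta}R .
\]
Finally, \eqref{Qeq} says that $\dot Q=2\sh e^{-\beta\theta}j$. These two equations give \eqref{Ric}.
\end{proof}

\begin{remark}
The threshold is visible here. Suppose $\theta$ is constant along a characteristic. By \eqref{wr}, the characteristic approaches the center while its density falls exactly when $0<\theta<\theta_*$. In that range, \eqref{Ric} has an equilibrium exactly when $\tanh(\theta/2)\ge\eta$. The two conditions are compatible if and only if $K>K_*$. The work below shows that a variable $\theta$ can do no better.
\end{remark}

\subsection{Riccati-type ODE inequality}
Let $\zeta:=\sgn(R)|R|^{1/\beta}$. Since $\dot R>0$ wherever $R=0$, the continuous function $\zeta$ is $C^1$ except at one point at most. We use the inequalities below only to show that certain continuous functions are monotone, so this point can be ignored.

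\begin{lemma}\label{zeta}
Let $A(\zeta)=\zeta(\zeta-1+\eta)$ and $B(\zeta)=1-(1+\eta)\zeta$. Then
\begin{equation}\label{zetaineq}
\beta\dot\zeta\ge A(\zeta)e^{\theta}+B(\zeta)e^{-\theta}.
\end{equation}
Moreover, with $\nu=(1-\eta)/(1+\eta)\in(-1,1)$,
\begin{equation}\label{squares}
A+B=(\zeta-1)^2,\qquad A+\nu^2B=(\zeta-\nu)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Because $\beta>1$,
\[
e^{\beta\theta}R^2+e^{-\beta\theta}=2|R|\cosh\big(\beta(\theta+\ln|\zeta|)\big)\ge2|R|\cosh(\theta+\ln|\zeta|)=\frac{|R|}{|\zeta|}\big(\zeta^2e^\theta+e^{-\theta}\big).
\]
Now use $\beta\dot\zeta=|\zeta|\dot R/|R|$ and $2(\cosh\theta-\eta\sinh\theta)=(1-\eta)e^\theta+(1+\eta)e^{-\theta}$ in \eqref{Ric}. The identities \eqref{squares} follow by expanding.
\end{proof}

Fix a number $\bar\zeta$, depending only on $K$, with
\[
\max\{0,1-\eta\}<\bar\zeta<\frac1{1+\eta}.
\]
Then $\bar\zeta<1$, $A>0$ on $[\bar\zeta,\infty)$, and $B>0$ on $(-\infty,\bar\zeta]$. By \eqref{zetaineq}, $\dot\zeta>0$ whenever $\zeta=\bar\zeta$. Each incoming characteristic thus consists of a \emph{first phase}, on which $\zeta<\bar\zeta$, followed by a \emph{second phase}, on which $\zeta\ge\bar\zeta$. Either phase may be empty.

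\begin{lemma}\label{phases}
On the second phase, $w_-$ decreases by at most $C$. At each time $t$ of the first phase,
\begin{equation}\label{first}
\frac{-\Delta}{8\sigma(1-K)}\big(w_-|_{0}-w_-|_{t}\big)\le C\ln(2+r_0)+\ln\frac{r}{r_0}.
\end{equation}
The first phase is empty if $r_0<r_1$, where $r_1>0$ depends only on $K$ and $M_0$.
\end{lemma}

\begin{proof}
On the second phase, use $B\ge-A$ from \eqref{squares}. Then \eqref{zetaineq} and \eqref{wr} give $\beta\dot\zeta/A\ge2\sinh\theta=-\dot w_-$. Hence $w_-$ decreases by at most $\beta\int_{\bar\zeta}^\infty d\zeta/A(\zeta)<\infty$.

On the first phase, use $A\ge-\nu^2B$. This gives
\[
\frac{\beta\dot\zeta}{(1-\nu^2)B}\ge\frac{e^{-\theta}-\nu^2e^\theta}{1-\nu^2}=\cosh\theta-\frac{1+\eta^2}{2\eta}\sinh\theta .
\]
We have $\frac1\sigma-\frac{1+\eta^2}{2\eta}=\frac{-\Delta}{4\sigma(1-K)}$. Adding the second equation of \eqref{wr} therefore yields
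\[
\frac{\beta\dot\zeta}{(1-\nu^2)B}+\frac{\dot r}r\ge\frac{\Delta}{8\sigma(1-K)}\,\dot w_- .
\]
By \eqref{Rdef} and Assumption \ref{data}, $|\zeta|\le C(1+r_0)$ at $t=0$. So the integral of the first term is at most $C\ln(2+r_0)$, and \eqref{first} follows.

Finally, $|\theta(0,r_0)|\le M_0r_0$. Thus $R=1+O(r_0)$ at $t=0$, and $\zeta>\bar\zeta$ there if $r_0$ is small.
\end{proof}

\subsection{Absence of vacuum: Proof of Theorem \ref{thm1}}
Fix $t_0<T$. Let $L=C\ln(2+t_0)$ if $K<K_*$, and $L=(2+t_0)^C$ if $K=K_*$, with $C$ large.

Step 1: $w_-\ge-L$ for $t\le t_0$. Consider an incoming characteristic issuing from $r_0$. By \eqref{char},
\begin{equation}\label{crude}
|\partial_-w_-|\le C/r .
\end{equation}
If $r_0\ge2(1+t_0)$, then $r\ge1+t_0$ along the curve, and \eqref{crude} proves the claim. If $r_0<r_1$, the claim follows from Lemma \ref{phases}. In the remaining case, $r_1\le r_0\le2(1+t_0)$ and $r\le3(1+t_0)$, and only the first phase needs attention.

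If $K<K_*$, then $\Delta<0$, and \eqref{first} bounds the decrease of $w_-$ by $C\ln(2+t_0)$. If $K=K_*$, the left side of \eqref{first} vanishes. Then $r\ge r_0(2+r_0)^{-C}$ on the first phase, and \eqref{crude} bounds the decrease by $(2+t_0)^C$. The bound extends to $r=0$ by continuity.

Step 2: $w_+\ge-L$ for $t\le t_0$. We may assume that this holds at $t=0$. At a point where $w_+<-L$, Step 1 gives $2\theta=w_+-w_-<0$. Hence $r>0$ there, and $\partial_+w_+>0$ by \eqref{char}. Along the outgoing characteristic traced backward from such a point, $w_+$ therefore keeps decreasing. This curve must reach either $t=0$ or $r=0$, and both are impossible.

Thus $\chi-|\theta|\ge-L$. By the definitions of $\chi$ and $\theta$, this is the bound in Theorem \ref{thm1}. \qed

\section{Formation of vacuum}

In this section $K_*<K<1$, so that $\Delta>0$, and we write $q=1-K$. Constants may depend on $K$ and on the parameter $\omega$ below.

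\subsection{Self-similar flows}
For $t<0$ and $\omega>0$, we look for solutions of the form
\begin{equation}\label{ansatz}
\chi=2\sigma\omega\ln(-t)+X(Z),\qquad \theta=\Theta(Z),\qquad Z=\frac r{-t}.
\end{equation}
Write $U=\tanh\Theta$, $a=Z+U$ and $b=1+ZU$. Then \eqref{radial} becomes
\begin{equation}\label{system}
aX'+\sigma b\,\Theta'=2\sigma\Big(\omega-\frac UZ\Big),\qquad \sigma bX'+a\Theta'=2K\omega U .
\end{equation}
Eliminating $X'$ gives
\begin{equation}\label{profile}
(Kb^2-a^2)\Theta'=2K\Big(\omega(1-U^2)-\frac{bU}Z\Big).
\end{equation}
Conversely, suppose that \eqref{profile} holds and $a+\sigma b>0$. If $X$ is defined by the sum of the equations \eqref{system}, then both of them hold.

We parametrize the profile by the relative speed $y=a/b$, or equivalently by $\xi=1-y^2/K$. The center is $\xi=1$, the sonic cone is $\xi=0$, and the light cone is $\xi=-q/K$. For an unknown function $m(\xi)$, put
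\[
y^2=K(1-\xi),\qquad D=1+(1-y^2)m=1+(q+K\xi)m,\qquad \Omega=\omega-\tfrac12\xi m,
\]
and consider the equation
\begin{equation}\label{M}
(1-\xi)D\,(\xi m)'=m\big(1+(1+y^2)\Omega\big)-\Omega(1+\Omega).
\end{equation}

\begin{lemma}\label{reduction}
Let $m$ be positive and continuous on $(-q/K,1]$, with $m(1)=2\omega/3$. Assume that, for $\xi\ne0$, it is analytic and solves \eqref{M}. Then \eqref{RE} has a solution of the form \eqref{ansatz} which is $C^1$ on $\{t\le0\}\setminus\{(0,0)\}$, and analytic there off a cone $r=-Z_*t$ with $Z_*<1$. It satisfies $\sup|\bu|<1$ and
\begin{equation}\label{rate}
C^{-1}(|t|+r)^{\mu}\le\rho\le C(|t|+r)^{\mu},\qquad \mu=2(1+K)\omega .
\end{equation}
If $m$ is analytic at $\xi=0$ as well, the solution is analytic across the cone.
\end{lemma}

\begin{proof}
Step 1: inside the light cone. By \eqref{M}, $(\xi m)'$ has a limit at $\xi=0$, so $\Omega$ is $C^1$. Clearly $\Omega>0$ for $\xi\le0$ and for $\xi=1$. At a zero of $\Omega$ in $(0,1)$, \eqref{M} gives $\Omega'<0$, which is impossible at the largest such zero. So $\Omega>0$ throughout.

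For $0\le y<1$, define
\[
\Xi=1+(1-y^2)\Omega,\qquad Z=y/\Xi,\qquad \Theta=\artanh y-\artanh Z .
\]
Then $0\le Z\le y$, $U\ge0$ and $y=a/b$. Since $y\,d\Omega/dy=(1-\xi)(\xi m)'$, equation \eqref{M} gives
\[
D\Big(\Xi-y\frac{d\Xi}{dy}\Big)=1+2\Omega+(1-y^2)\Omega^2=\frac{\Xi^2-y^2}{1-y^2}.
\]
In other words,
\[
\frac{dZ}{dy}=\frac{1-Z^2}{(1-y^2)D}>0 .
\]
We may therefore use $Z\in[0,Z_1)$ as the variable, for some $Z_1\le1$, and we obtain $(1-Z^2)\Theta'=D-1=(1-y^2)m$. Now
\[
1-y^2=\frac{(1-Z^2)(1-U^2)}{b^2},\qquad \Omega=\frac{bU}{Z(1-U^2)},\qquad Kb^2-a^2=K\xi b^2 .
\]
Hence both sides of \eqref{profile} equal $K\xi m(1-U^2)$. Let $Z_*$ be the value of $Z$ at $\xi=0$. Near $y=0$ the function $\Omega$ is even and analytic in $y$, so $\Theta$ is odd and analytic in $Z$.

Step 2: outside the light cone. As $y\to1$, the factor $a^2-Kb^2=b^2(y^2-K)$ stays bounded below. So $\Theta'$ is bounded and $\Theta$ has a finite limit, which forces $Z_1=1$. With $s=1/Z$, equation \eqref{profile} reads
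\[
\frac{d\Theta}{ds}=\frac{2K\big(\omega(1-U^2)-U(s+U)\big)}{(1+sU)^2-K(s+U)^2}.
\]
For $0\le s\le1$ we have $|s+U|\le1+sU$, so the denominator is at least $q(1+sU)^2$. It is positive at $s=1$, and at least $q(1-s)^2$ afterwards. Thus $\Theta$ continues analytically through $s=1$, and then up to and including $s=0$. In particular $\Theta$ is bounded.

Step 3: the density. We have $a+\sigma b>0$ for $Z\le1$ because $U\ge0$, and for $Z\ge1$ because $|b|\le a$ and $a>0$. Define $X$ by the sum of the equations \eqref{system}. The second of these equations shows that $X$ is even and analytic near $Z=0$, so the flow is analytic at the center for $t<0$. For $Z\ge1$ we have $\chi=2\sigma\omega\ln r+\widetilde X(s)$, where $\widetilde X=X+2\sigma\omega\ln s$ satisfies
\[
\frac d{ds}(\widetilde X+\Theta)=\frac{2\sigma\big(\omega(U+\sigma)+U\big)}{1+sU+\sigma(s+U)}.
\]
Hence $\widetilde X$ is analytic on $[0,1]$. As $s=-t/r$, the flow is analytic up to $t=0$ for $r>0$. The boundedness of $X$ and $\widetilde X$ on $[0,1]$ gives \eqref{rate}.
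\end{proof}

\subsection{The center and the sonic point}
Expanding \eqref{M}, as in Appendix B, gives
\begin{equation}\label{F}
\xi(1-\xi)D\,m'=F(\xi,m):=F_0(m)+\xi F_1(m)+\xi^2F_2(m),
\end{equation}
where
\begin{gather*}
F_0=-qm^2+(1+K)\omega m-\omega(1+\omega),\\
F_1=\Big(\frac32+q\omega\Big)m-\frac{5K-1}2m^2,\qquad F_2=\frac{6K-1}4m^2 .
\end{gather*}
In particular,
\begin{equation}\label{F1}
F(1,m)=\Big(1+\omega-\frac m2\Big)\Big(\frac{3m}2-\omega\Big).
\end{equation}
For $m\ge0$, and $\xi$ in a compact subset of $(-q/K,1)\setminus\{0\}$, equation \eqref{F} gives $|m'|\le C(1+m)$. So positive solutions cannot blow up there.

\begin{lemma}\label{center}
For each $\omega>0$, \eqref{F} has a positive analytic solution $m_c$ on $(0,1]$ with $m_c(1)=2\omega/3$. It depends continuously on $\omega$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{BB} in the variable $1-\xi$. By \eqref{F1}, the derivative of $-F/(\xi D)$ with respect to $m$ at $(1,2\omega/3)$ is $-3/2$. This gives the solution near $\xi=1$. Since $F(\xi,0)<0$, it cannot reach zero as $\xi$ decreases, and so it extends to $(0,1]$.
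\end{proof}

The discriminant of $F_0$ is $\omega(\Delta\omega-4q)$. For $\omega\ge\omega_0:=4q/\Delta$, let $m_*=m_*(\omega)>0$ be the smaller root of $F_0$, and set
\[
\kappa=\kappa(\omega):=\frac{F_0'(m_*)}{1+qm_*}=\frac{(1+K)\omega-2qm_*}{1+qm_*}\ge0 .
\]
Both functions are continuous, and $\kappa(\omega_0)=0$.

\begin{lemma}\label{sonic}
If $\kappa<1$, then \eqref{F} has an analytic solution $m_s$ near $\xi=0$, depending continuously on $\omega$, with
\begin{equation}\label{slope}
m_s(0)=m_*,\qquad m_s'(0)=\frac{F_1(m_*)}{(1-\kappa)(1+qm_*)} .
\end{equation}
If in addition $F_1(m_*)<0$, then $m_s$ extends to $(-q/K,0]$, and $m_s\ge m_*$ there.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{BB} and a comparison of the terms of order $\xi$ in \eqref{F}. If $F_1(m_*)<0$, then $m_s>m_*$ for small $\xi<0$. For every $\xi<0$ we have $F(\xi,m_*)=\xi F_1(m_*)+\xi^2F_2(m_*)>0$, so $m'<0$ on the line $m=m_*$. Hence $m_s$ cannot return to this line as $\xi$ decreases.
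\end{proof}

\subsection{A $C^1$ profile for $K>K_*$}

\begin{proposition}\label{C1profile}
Let $\omega=\omega_0$. Then $F_1(m_*)<0$, $m_c<m_s$ for small $\xi>0$, and $m_c(\xi)\to m_*$ as $\xi\downarrow0$.
\end{proposition}

\begin{proof}
Here $m_*=2(1+K)/\Delta$ and $F_0=-q(m-m_*)^2$. We use the barrier $\bar m=m_*(1-\xi/2)$. By Appendix B,
\begin{equation}\label{barrier}
F(\xi,\bar m)-\xi(1-\xi)\big(1+(q+K\xi)\bar m\big)\bar m'=m_*\xi^2H(\xi),
\end{equation}
where
\[
H(\xi)=m_*\Big(\frac{16K-5}4-\frac{25K-5}8\,\xi+\frac{10K-1}{16}\,\xi^2\Big)-\frac14 .
\]
On $[0,1]$ we have $H'\le-m_*(15K-4)/8<0$. Moreover,
\[
H(1)=\frac{(11K-5)(2K+1)}{8\Delta}>0,\qquad \bar m(1)-m_c(1)=\frac{11K-5}{3\Delta}>0,
\]
because $K>K_*>5/11$. Thus $H>0$ on $[0,1]$. At any point of $(0,1)$ where $m_c=\bar m$, \eqref{barrier} gives $m_c'>\bar m'$, which is impossible at the largest such point. Therefore
\[
0<m_c<\bar m<m_*\qquad\text{on }(0,1].
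\]

The terms of order $\xi$ in \eqref{barrier} show that $F_1(m_*)=-m_*(1+qm_*)/2<0$. Hence $m_s'(0)=\bar m'$ by \eqref{slope}. The terms of order $\xi^2$ then give
\[
m_s-\bar m=\frac{m_*H(0)}{2(1+qm_*)}\,\xi^2+O(\xi^3).
\]
So $m_s>\bar m>m_c$ for small $\xi>0$.

Finally, fix $\epsilon>0$. If $\xi$ is small and $0\le m\le m_*-\epsilon$, then \eqref{F} gives $\xi m'\le-c_\epsilon<0$. Since $\int_0d\xi/\xi=\infty$, the solution $m_c$ enters $(m_*-\epsilon,m_*)$ as $\xi\downarrow0$, and it remains there.
\end{proof}

By this proposition and Lemma \ref{sonic}, the function equal to $m_c$ for $\xi>0$ and to $m_s$ for $\xi\le0$ satisfies the hypotheses of Lemma \ref{reduction}.

\subsection{An analytic profile for $K>1/2$}
We now increase $\omega$ until $m_c$ and $m_s$ coincide. The next lemma locates the first resonance.

\begin{lemma}\label{resonance}
Let $1/2<K<1$. There is $\omega_1>\omega_0$ such that $\kappa<1$ on $[\omega_0,\omega_1)$, while $\kappa=1$ and $F_1(m_*)<0$ at $\omega_1$.
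\end{lemma}

\begin{proof}
The condition $\kappa=1$ means that $m_*=\widetilde m:=((1+K)\omega-1)/(3q)$. A substitution gives
\[
9qF_0(\widetilde m)=\Pi(\omega):=(2K-1)(K+7)\omega^2-(10-8K)\omega-1 .
\]
For $K>1/2$, the polynomial $\Pi$ has exactly one positive root $\omega_1$. At $\omega_1$, the number $\widetilde m$ is a root of $F_0$ lying strictly to the left of the vertex $(1+K)\omega/(2q)$. Hence $\omega_1>\omega_0$, $\widetilde m=m_*$ and $\kappa(\omega_1)=1$. By continuity, $\kappa<1$ on $[\omega_0,\omega_1)$.

Put $E=16K-7-K^2>0$ and $\widehat\omega=(8-4K)/E$. At $\omega_1$,
\[
6q\,\frac{F_1(m_*)}{m_*}=9q+6q^2\omega_1-(5K-1)\big((1+K)\omega_1-1\big)=E(\widehat\omega-\omega_1).
\]
By Appendix B,
\begin{equation}\label{Pi}
E^2\,\Pi(\widehat\omega)=63(1-K)^2(K^2-6K+1)<0 .
\end{equation}
Thus $\widehat\omega<\omega_1$, and so $F_1(m_*)<0$.
\end{proof}

\begin{lemma}\label{reverse}
If $\omega<\omega_1$ is close enough to $\omega_1$, then $m_c>m_s$ for small $\xi>0$.
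\end{lemma}

\begin{proof}
By Lemma \ref{resonance}, there is $\epsilon>0$ such that, for all $\omega$ near $\omega_1$,
\begin{equation}\label{neg}
F_1(m_*)<0\qquad\text{and}\qquad F(\xi,m_*)<0\quad\text{for }0<\xi\le\epsilon .
\end{equation}

We claim that, at $\omega=\omega_1$, there is $\xi_1\in(0,\epsilon]$ with $m_c(\xi_1)>m_*$. Otherwise $g:=m_*-m_c$ takes values in $[0,m_*]$ on $(0,\epsilon]$. Since $\kappa=1$, we have $-F_0(m_c)=(1+qm_*)g+qg^2$. Hence, for small $\xi$,
\[
-F(\xi,m_c)\ge(1+qm_*)(1-C\xi)g+\tfrac12|F_1(m_*)|\,\xi,\qquad 0<(1-\xi)D\le1+qm_*+C\xi .
\]
Equation \eqref{F} now gives $\xi g'\ge(1-C\xi)g+c\,\xi$ for some $c>0$. It follows that
\[
\big(e^{C\xi}g/\xi\big)'\ge c/\xi .
\]
Thus $g/\xi\to-\infty$ as $\xi\downarrow0$, which contradicts $g\ge0$. This proves the claim.

By continuity, $m_c(\xi_1)>m_*$ for all $\omega$ near $\omega_1$. By \eqref{neg}, $m_c$ cannot return to $m_*$ as $\xi$ decreases, so $m_c>m_*$ on $(0,\xi_1]$. On the other hand, for $\omega<\omega_1$, \eqref{slope} and \eqref{neg} give $m_s<m_*$ for small $\xi>0$.
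\end{proof}

\begin{proposition}\label{analytic}
Let $1/2<K<1$. For some $\omega\in(\omega_0,\omega_1)$, equation \eqref{M} has a positive analytic solution on $(-q/K,1]$ with $m(1)=2\omega/3$.
\end{proposition}

\begin{proof}
Step 1: matching. Let $\omega\in[\omega_0,\omega_1)$. By ODE uniqueness, for small $\xi>0$ the difference $m_s-m_c$ is either everywhere positive, everywhere negative, or identically zero. Locally in $\omega$, the sign can be read off at one fixed $\xi$, so the first two cases are open conditions on $\omega$. The first occurs at $\omega_0$, by Proposition \ref{C1profile}. The second occurs near $\omega_1$, by Lemma \ref{reverse}. Hence $m_s=m_c=:m$ for some $\omega\in(\omega_0,\omega_1)$, and $m$ is analytic on $[0,1]$.

Step 2: continuation beyond the sonic point. By Lemma \ref{sonic}, it suffices to show that $F_1(m_*)<0$ for this $\omega$. Suppose instead that $F_1(m_*)\ge0$. Then $F(\xi,m_*)>0$ on $(0,1]$. Taking $\xi=1$ and using \eqref{F1}, we find $m_*>2\omega/3=m(1)$. As $m'>0$ on the line $m=m_*$, the solution cannot reach this line as $\xi$ decreases. Thus $m<m_*$ on $(0,1]$.

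However, $m'(0)\ge0$ by \eqref{slope}. If $m'(0)=0$, the terms of order $\xi^2$ in \eqref{F} give
\[
m''(0)=\frac{2F_2(m_*)}{(2-\kappa)(1+qm_*)}>0 .
\]
In both cases $m>m_*$ for small $\xi>0$, a contradiction.
\end{proof}

\subsection{Vacuum formation from localized data: Proof of Theorem \ref{thm2}}
Let $(\chi^*,\theta^*)$ be the self-similar solution of Lemma \ref{reduction}. We build it from Proposition \ref{analytic} if $K>1/2$, and from Proposition \ref{C1profile} otherwise. In both cases it is smooth on $\{-1\le t\le0,\ r\ge1\}$.

We use the standard local theory \cite{Kato,MU}. Smooth data for \eqref{RE} that equal $(1,0)$ outside a compact set launch a smooth solution. Its existence time is bounded below in terms of $\inf\rho$, $1-\sup|\bu|$ and the $H^3$ norm of $(\rho-1,\bu)$. Moreover, $C^1$ solutions are unique in domains of dependence, and the speed of propagation is less than one.

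Choose a smooth function $\varphi(r)$, supported in $[1,5]$ and equal to one on $[2,4]$. For $0<T\le1/2$, prescribe at $t=0$ the data
\[
(\chi,\theta)=\varphi(r)\,(\chi^*,\theta^*)(-T,r).
\]
These data are smooth, with bounds independent of $T$. So for small $T$ they launch a smooth solution $(\chi^\sharp,\theta^\sharp)$ on $[0,T]$, and by uniqueness it is spherically symmetric. By finite speed of propagation, it agrees with $(\chi^*,\theta^*)(t-T,r)$ for $5/2<r<7/2$. Define
\[
(\chi,\theta)(t,r)=
\begin{cases}
(\chi^*,\theta^*)(t-T,r),& r\le3,\\
(\chi^\sharp,\theta^\sharp)(t,r),& r\ge3.
\end{cases}
\]
This is a solution with property (1). Properties (2) and (3), and the smoothness for $K>1/2$, follow from Lemma \ref{reduction}. \qed

\appendix

\section{Analytic solutions at a singular point}

The following is a special case of the Briot--Bouquet theorem \cite{Hille}. We include the proof because the dependence on parameters is needed.

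\begin{lemma}\label{BB}
Let $G(\xi,m)$ be holomorphic near $(0,m_0)$ and real for real arguments. Assume that $G(0,m_0)=0$ and $\kappa:=\partial_mG(0,m_0)<1$. Then $\xi m'=G(\xi,m)$ has a real analytic solution near $\xi=0$ with $m(0)=m_0$. If $G$ and $m_0$ depend continuously on a parameter, so does the solution, on a disc whose radius is locally uniform.
\end{lemma}

\begin{proof}
Put $N(\xi,g)=G(\xi,m_0+g)-\kappa g$. Then $|N|\le C(|\xi|+|g|^2)$ and $|\partial_gN|\le C(|\xi|+|g|)$. The function $m=m_0+g$ is a solution if
\[
g(\xi)=\int_0^1s^{-1-\kappa}N\big(s\xi,g(s\xi)\big)\,ds .
\]
Consider the holomorphic functions $g$ on $|\xi|<\epsilon$ with $\sup|g(\xi)/\xi|\le2C/(1-\kappa)$. For small $\epsilon$, the right side maps this ball into itself and is a contraction in that norm. It preserves reality, and it depends continuously on the parameter.
\end{proof}

\section{The explicit computations}

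Step 1: the expansion \eqref{F}. By \eqref{M},
\[
F=m\big(1+(1+K-K\xi)\Omega\big)-\Omega(1+\Omega)-(1-\xi)\big(1+(q+K\xi)m\big)m .
\]
Insert $\Omega=\omega-\xi m/2$. The terms free of $\xi$ give $F_0$. The coefficients of $\xi$ and of $\xi^2$ are
\[
\Big(\frac32+\omega-K\omega\Big)m-\Big(\frac{1+K}2+K-q\Big)m^2=F_1,\qquad \Big(\frac K2-\frac14+K\Big)m^2=F_2 .
\]

Step 2: the barrier identity \eqref{barrier}. At $\omega=\omega_0$ we have $\frac32+q\omega_0=(3K-1)m_*-\frac12$, because $\Delta+2q^2=(3K-1)(1+K)$. Put $h=1-\xi/2$. The left side of \eqref{barrier}, divided by $m_*\xi$, equals
\[
m_*\Big[-\frac{q\xi}4+(3K-1)h-\frac{5K-1}2h^2+\frac{6K-1}4\xi h^2+\frac12(1-\xi)(q+K\xi)h\Big]-\frac\xi4 .
\]
In the bracket, the coefficients of $1,\xi,\xi^2,\xi^3$ are
\[
0,\qquad \frac{16K-5}4,\qquad -\frac{25K-5}8,\qquad \frac{10K-1}{16}.
\]

Step 3: the identity \eqref{Pi}. We have
\[
E^2\Pi(\widehat\omega)=16(2K^2+13K-7)(2-K)^2-8(5-4K)(2-K)E-E^2,
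\]
where
\begin{align*}
16(2K^2+13K-7)(2-K)^2&=32K^4+80K^3-816K^2+1280K-448,\\
8(5-4K)(2-K)E&=-32K^4+616K^3-1968K^2+2008K-560,\\
E^2&=K^4-32K^3+270K^2-224K+49 .
\end{align*}
The result is $63(K^4-8K^3+14K^2-8K+1)=63(1-K)^2(K^2-6K+1)$.

\end{document}
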